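# AN EXACT SOLUTION FOR THE SCATTERING OF PHONONS BY POLARONS IN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mobility of a strongly coupled polaron in one dimension is fixed by the probability that it reflects a phonon. We obtain this probability exactly, at all wavelengths, for a family of models joining the acoustical and optical cases. In the acoustical case the solution holds at every subsonic velocity. It gives the damping and diffusion coefficients from low to high temperatures, and shows that the accepted short-wavelength reflectivity is too large by a factor $(64/9)^2$. In the optical limit, a WKB evaluation gives a damping that vanishes with the phonon dispersion.

## 1 Introduction

Our purpose is to solve the scattering problem on which the transport theory of the one-dimensional large polaron rests. At strong coupling the polaron is a heavy soliton, and it performs a Brownian motion because it reflects thermal phonons. Schüttler and Holstein [1] described this motion by kinetic theory, and Castro Neto and Caldeira [2] by functional integration. The same mechanism has since been studied for mirrors [3], impurities in quantum liquids [4–6] and many kinds of solitons (see [7] for a review).

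These theories need the reflection coefficient $R$ as input. For the acoustical polaron, $R$ follows from a nonlocal mode equation [1,2,8] which, as far as we know, has remained unsolved. Its phase shifts have been computed numerically on a finite chain [9]. The analytic results are the two limits of [1], which we quote as reported in [2]:

$$R\simeq 9q^2\quad(q\ll1),\qquad R\simeq 256\pi^4q^6e^{-4\pi q}\quad(q\gg1).\tag{1.1}$$

Here $q=k/g$, where $k$ is the phonon wave number and $1/g$ the size of the polaron. For the optical polaron the modes are known when the phonons have no dispersion [10]. They are then discrete, and the damping in [2] comes from treating them as a continuum.

Our starting point is that a Laplace transform turns the mode equation into a second-order difference equation. The phonon modes can be built explicitly from two of its solutions, both given by convergent series. This leads to our main results: the exact reflection coefficient (4.5), and its extension (4.8) to a moving acoustical polaron.

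For the acoustical polaron at rest we deduce that $R$ never vanishes and that it reaches $1$ at some wavelength. We also find that the second formula in (1.1) is only the Born term, and we correct the mobility at both low and high temperatures.

We work in the adiabatic, harmonic, heavy-polaron theory of [1,2], and we do not rederive that theory. Within it the scattering results involve no further approximation, except in Section 5.1, where the optical limit is evaluated by WKB matching without error bounds.

Section 2 sets up the model, and Section 3 introduces the difference equation. Section 4 gives the reflection coefficient and Section 5 the transport coefficients. We conclude in Section 6. The estimates are collected in three appendices.

## 2 The Polaron Model and the Phonon Equation

To cover both kinds of phonons at once we take

$$\mathcal H=\int dx\left\{\frac{\hat p^2}{2\nu}+\frac{\nu}{2}w^2+\frac{\hbar^2}{2m}\partial_x\Psi^\dagger\partial_x\Psi+Cw\,\Psi^\dagger\Psi\right\},\qquad w=\omega_0\eta+v_s\partial_x\eta .\tag{2.1}$$

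Here $\eta$ is the lattice displacement, $\hat p$ its momentum density, $\nu$ the mass density and $\Psi$ the electron field. Free phonons have $\omega^2=\omega_0^2+v_s^2k^2$. The optical and acoustical models of [2] are the cases $v_s=0$ and $\omega_0=0$.

The lattice obeys

$$\partial_t^2w=-(\omega_0^2-v_s^2\partial_x^2)\left(w+C|\Psi|^2/\nu\right).\tag{2.2}$$

The static polaron has $w=-C|\Psi|^2/\nu$, so it is the same for the whole family:

$$|\Psi|^2=\frac g4\,\mathrm{sech}^2y,\qquad Cw=-2E_b\,\mathrm{sech}^2y,\tag{2.3}$$

where $y=gx/2$, $g=mC^2/\hbar^2\nu$ and $E_b=\hbar^2g^2/8m$. We assume that the relevant phonon energies and $k_BT$ are much smaller than $E_b$. The electron then stays in its instantaneous ground state.

### 2.1 The Response of the Electron

Add a small term $E_b\,n(y)$ to the potential $Cw$, and write the ground state as $(1-\lambda(y))\,\mathrm{sech}\,y$. To first order,

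$$-(\mathrm{sech}^2y\;\lambda')'=(n-c)\,\mathrm{sech}^2y ,$$

where the constant $c$ is the level shift in units of $E_b$. The quantity $C^2|\Psi|^2/\nu$ changes by $-E_b\rho$, with $\rho=4\lambda\,\mathrm{sech}^2y$. In terms of $\rho$,

$$(\cosh^2y\;\rho')'+2\rho=-4(n-c),\qquad \int\rho\,dy=0,\qquad \rho\cosh y\in L^2 .\tag{2.4}$$

The last two conditions express the normalization of the electron, and they determine $\rho$ and $c$ from $n$. The map $n\mapsto\rho$ is the symmetric nonlocal kernel of [1,2].

### 2.2 The Phonon Equation

For a wave of frequency $\omega(k)$, Eq. (2.2) becomes

$$(\partial_y+2z_+)(\partial_y+2z_-)\,n=(\partial_y^2-4b^2)\rho ,\tag{2.5}$$

with

$$z_\pm=\mp iq,\qquad q=k/g,\qquad b=\omega_0/gv_s .\tag{2.6}$$

The acoustical case is $b=0$, and the optical limit is $b\to\infty$.

An acoustical polaron with velocity $v=uv_s$, $|u|<1$, keeps the form (2.3) with $x\to x-vt$ and $g\to g/(1-u^2)$. Consider a wave of frequency $\Omega$ in its rest frame. The Fourier components satisfy

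$$(\Omega+vk)^2n_k=v_s^2k^2\left[n_k-(1-u^2)\rho_k\right].$$

This is again (2.5), now with

$$b=0,\qquad z_\pm=-ik_\pm/g,\qquad k_\pm=\pm\Omega/(v_s\mp v).\tag{2.7}$$

## 3 The Difference Equation

Define

$$V(z)=\frac2{z^2}+U(z),\qquad U(z)=\frac{4(z^2-b^2)}{z^2(z-z_+)(z-z_-)} ,\tag{3.1}$$

and consider

$$H(z+1)+H(z-1)+[2+V(z)]H(z)=0 .\tag{3.2}$$

### 3.1 Construction of the Modes

We call a meromorphic solution of (3.2) admissible if:

i) it is holomorphic for $-1<\mathrm{Re}\,z\le 3/2$, except for at most a double pole at $1$ and simple poles at $1+z_\pm$;

ii) it decays exponentially as $|\mathrm{Im}\,z|\to\infty$, uniformly for $|\mathrm{Re}\,z|\le3/2$;

iii) $H(0)=H'(0)=0$.

Every admissible solution gives a phonon mode. To see this, put

$$\langle Y\rangle_\sigma=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}Y(z)e^{-2zy}dz,\qquad \rho=\langle H/z\rangle_0 .$$

By (3.2), the poles of $H$ on $\mathrm{Re}\,z=-1$ are also at most double. Shifting the contour gives $\rho=O(|y|e^{-2|y|})$ at infinity, and iii) gives $\int\rho\,dy=0$. The side conditions in (2.4) therefore hold.

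Let $\alpha_\pm$ be the residue of $H$ at $1+z_\pm$. The residues of $H(z+1)e^{-2zy}$ on the imaginary axis add up to

$$P(y)=p_0+p_1y+\sum_\pm\alpha_\pm e^{-2z_\pm y},$$

with constants $p_0$ and $p_1$. We then have

$$e^{2y}\langle H\rangle_0=\langle H(z+1)\rangle_{1/2}-P,\qquad e^{-2y}\langle H\rangle_0=\langle H(z-1)\rangle_{1/2}.$$

Since $\rho'=-2\langle H\rangle_0$, Eq. (3.2) gives $2\cosh^2y\,\rho'=\langle VH\rangle_{1/2}+P$. Hence

$$(\cosh^2y\,\rho')'+2\rho=-\langle zUH\rangle_{1/2}+P'/2 .$$

This is (2.4) with $c=p_1/8$ and

$$n=\frac14\langle zUH\rangle_{1/2}+\frac14\sum_\pm z_\pm\alpha_\pm e^{-2z_\pm y}.\tag{3.3}$$

The operator on the left of (2.5) annihilates the sum in (3.3) and turns the first term into $\langle4(z^2-b^2)H/z\rangle_{1/2}$. So (2.5) holds as well.

As $y\to+\infty$, only the sum in (3.3) survives. As $y\to-\infty$, we move the contour to $\mathrm{Re}\,z=-1/2$ and find the same sum with

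$$\alpha_\pm\ \longrightarrow\ \alpha_\pm+H(z_\pm)\operatorname*{Res}_{z_\pm}U .\tag{3.4}$$

### 3.2 Two Basic Solutions

Let $\Delta Y(z)=Y(z+1)+Y(z-1)-2Y(z)$. We obtain solutions of (3.2) by multiplying a solution of

$$\Delta Y=VY\tag{3.5}$$

by any function that changes sign under $z\to z+1$. For two solutions of (3.5), the Casoratian

$$W[Y_1,Y_2]=Y_1(z+1)Y_2(z)-Y_1(z)Y_2(z+1)$$

has period one.

At infinity $V\simeq6/z^2$, so there are solutions

$$f(z)\sim z^{-2},\qquad F(z)\sim z^3,\qquad W[F,f]=5 .\tag{3.6}$$

Appendix A constructs them as geometrically convergent series. They are holomorphic for $\mathrm{Re}\,z>-1$ and analytic in the parameters. Their asymptotic expansions hold to all orders in every right half plane.

For the polaron at rest, $V$ is even:

$$V=\frac A{z^2}+\frac B{z^2+q^2},\qquad A=2-\frac{4b^2}{q^2},\qquad B=4+\frac{4b^2}{q^2}.\tag{3.7}$$

The expansion of $f$ then contains only even powers. We fix $F$ uniquely by requiring that its expansion contain only odd powers. Both functions are real on the real axis.

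### 3.3 Reflection Identities

We keep the polaron at rest. In the spirit of Birkhoff's connection problem [11], we compare $f$ and $F$ with their mirror images. The functions

$$f_a(z)=f(z)-f(-z),\qquad F_s(z)=F(z)+F(-z)$$

solve (3.5), and their asymptotic expansions in vertical strips vanish identically.

Let $Y$ be either of them. Then $W[Y,f]$ and $W[F,Y]$ are periodic, are holomorphic for $|\mathrm{Im}\,z|>q$, and tend to zero. By Fourier expansion they are $O(e^{-2\pi|\mathrm{Im}\,z|})$. Since $5Y=W[Y,f]F+W[F,Y]f$,

$$f_a,\ F_s=O\!\left(|z|^3e^{-2\pi|\mathrm{Im}\,z|}\right).\tag{3.8}$$

Next we evaluate $X=F(iq)f(-iq)$. The periodic function

$$\Pi(z)=F(z+1)f(-z)-F(z)f(-z-1)$$

tends to $5$ at $\pm i\infty$, so its residues in a period strip add up to zero. By (3.5), its principal parts in $|\mathrm{Re}\,z|\le1/2$ are those of $-V(z)F(z)f(-z)$. Thus

$$\mathrm{Im}\,X=\frac{qA}{B}\left[F(0)f'(0)-F'(0)f(0)\right].\tag{3.9}$$

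Similarly, $W[F_s,f_a]=10-\Pi(z)-\Pi(-z)$ is periodic, vanishes at $\pm i\infty$ and has known principal parts. Liouville's theorem gives

$$W[F_s,f_a]=\frac{2\pi^2AF(0)f(0)}{\sin^2\pi z}+\frac{\pi B\sinh(2\pi q)\,\mathrm{Re}\,X}{q\,(\sin^2\pi z+\sinh^2\pi q)} .$$

By (3.8) the left side decays faster than $1/\sin^2\pi z$, so the leading terms on the right must cancel:

$$\mathrm{Re}\,X=-\frac{2\pi qA}{B\sinh2\pi q}\,F(0)f(0).\tag{3.10}$$

## 4 The Exact Reflection Coefficient

### 4.1 The Polaron at Rest

Because of (3.8), the functions

$$H_o=f_a(z)\sin\pi z,\qquad H_e=\pi F(0)f_a(z)\cos\pi z-f'(0)F_s(z)\sin\pi z\tag{4.1}$$

decay exponentially. Both vanish at least to second order at $z=0$. Their poles on $\mathrm{Re}\,z=1$ come from $f(-z)$ and $F(-z)$. Up to regular terms, (3.5) gives

$$\begin{aligned}H_o(z+1)&\simeq V(z)f(-z)\sin\pi z,\\ H_e(z+1)&\simeq V(z)\left[\pi F(0)f(-z)\cos\pi z+f'(0)F(-z)\sin\pi z\right].\end{aligned}\tag{4.2}$$

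Both are therefore admissible. Since $H_o$ is even and $H_e$ is odd, they generate an odd and an even mode respectively.

Write $n_o\propto\sin(kx+\delta_o)$ and $n_e\propto\cos(kx+\delta_e)$ as $x\to+\infty$. We insert the residues of (4.2) in (3.3), using $z_\pm\operatorname{Res}_{z_\pm}V=B/2$. Modulo $\pi$, this gives

$$\delta_o=\arg f(iq),\qquad \delta_e=\arg\left[\pi F(0)f(iq)\coth\pi q-if'(0)F(iq)\right].\tag{4.3}$$

Any other scattering mode of the same parity has the same phase shift. Indeed, for two modes of equal frequency, (2.5) and the symmetry of $n\mapsto\rho$ show that the Wronskian of their functions $n-\rho$ is the same at $+\infty$ and $-\infty$. For equal parities this Wronskian is odd, so it vanishes there.

Multiplying the bracket in (4.3) by $f(-iq)$, we find

$$\tan(\delta_e-\delta_o)=\frac{-f'(0)\,\mathrm{Re}\,X}{\pi F(0)|f(iq)|^2\coth\pi q+f'(0)\,\mathrm{Im}\,X}.\tag{4.4}$$

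With (3.9) and (3.10), the result is $R=\sin^2(\delta_e-\delta_o)$, where

$$\boxed{\tan(\delta_e-\delta_o)=\frac{2\pi qA\,f(0)f'(0)F(0)/\sinh2\pi q}{\pi BF(0)|f(iq)|^2\coth\pi q+qAf'(0)\left[F(0)f'(0)-F'(0)f(0)\right]}}\tag{4.5}$$

Both amplitudes in (4.3) are nonzero wherever the numerator of (4.5) is nonzero. That numerator is analytic in $q>0$ and does not vanish at large $q$ (Appendix C). Exceptional values of $q$ are thus isolated and do not affect the integrals below. For $b=0$ there are none, as Section 5.2 shows.

### 4.2 The Moving Acoustical Polaron

Parity is now lost, and we use instead the kernel

$$K(z,z')=\frac{\pi\left[F(z)f(z')-f(z)F(z')\right]}{5\sin\pi(z-z')}.\tag{4.6}$$

For imaginary $z'$, it solves (3.2) in $z$ and decays exponentially. Its only pole in $-1<\mathrm{Re}\,z\le3/2$ is at $z'+1$, with residue $-1$.

Let the subscripts 1 and 2 denote derivatives in $z$ and $z'$, and set

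$$H(z)=\frac{\begin{vmatrix}K(0,0)&K_2(0,0)&K(0,z_+)\\K_1(0,0)&K_{12}(0,0)&K_1(0,z_+)\\K(z,0)&K_2(z,0)&K(z,z_+)\end{vmatrix}}{\begin{vmatrix}K(0,0)&K_2(0,0)\\K_1(0,0)&K_{12}(0,0)\end{vmatrix}} .\tag{4.7}$$

Then $H(0)=H'(0)=0$, so $H$ is admissible, with $\alpha_+=-1$ and $\alpha_-=0$. The corresponding mode has only a transmitted wave on the right. Its reflected wave is given by (3.4).

A wave of strain amplitude $n_\pm$ carries a phonon flux proportional to $|n_\pm|^2(v_s\mp v)/|k_\pm|$ in the moving frame. By (2.7) and (3.3) this is $|\alpha_\pm|^2$, up to a factor common to both waves. Flux conservation therefore gives

$$\boxed{\frac R{1-R}=\frac{16\,|H(z_-)|^2}{|z_+-z_-|^2}}\tag{4.8}$$

As a check, take $\Omega$ small and put $\sigma=z_++z_-$. The polynomial $z^3-\sigma z^2+\frac23z_+z_-z$ solves (3.5) up to terms of order $\Omega^3$, and $f(0)\to5$ (Appendix B). Near the origin,

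$$K\simeq z^2+zz'+z'^2-\sigma(z+z')+\tfrac23z_+z_- .$$

The denominator of (4.7) becomes $\frac23z_+z_--\sigma^2$, which is positive. By analyticity it can vanish only at isolated frequencies. The numerator at $z=z_-$ becomes $-(z_+z_-)^2$, so

$$\sqrt R\simeq\frac{3\Omega}{gv_s}\,\frac{1-u^2}{1+5u^2}.\tag{4.9}$$

At $u=0$ this is the first formula in (1.1).

## 5 Mobility and Diffusion

The step from $R$ to the transport coefficients is standard [1–6], and we recall it to fix the normalization. In the frame of the polaron, phonons of frequency $\Omega$ arrive from both sides with Bose occupations $N_\pm=N(\omega(k_\pm))$. Each reflection transfers momentum $\pm\hbar(k_+-k_-)$.

For one pair of incoming modes $a_\pm$, the net number reflected is

$$R\,(a_+^\dagger a_+-a_-^\dagger a_-)-\sqrt{R(1-R)}\,(a_+^\dagger a_-+a_-^\dagger a_+).$$

Its thermal mean gives the force $\mathcal F$. Its variance gives the rate $2D$ at which the variance of the momentum grows:

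$$\begin{aligned}\mathcal F&=\int\frac{d\Omega}{2\pi}\,\hbar(k_+-k_-)\,R\,(N_+-N_-),\\ 2D&=\int\frac{d\Omega}{2\pi}\,\hbar^2(k_+-k_-)^2\left[R(N_++N_-+2N_+N_-)+R^2(N_+-N_-)^2\right].\end{aligned}\tag{5.1}$$

Together with (4.8), these determine the drag and diffusion of the acoustical polaron at every subsonic velocity.

For any $b$ and small $v$ we have $\mathcal F=-M_0\gamma v$, where $M_0$ is the polaron mass and

$$M_0\gamma=\frac{2\hbar}\pi\int_{\omega_0}^\infty d\omega\;k^2R\left(-\frac{dN}{d\omega}\right),\qquad D=M_0\gamma\,k_BT .\tag{5.2}$$

Here $R$ is given by (4.5), and the mobility is $e/M_0\gamma$. We now examine the two ends of the family.

### 5.1 Optical Case

We let $b\to\infty$ at fixed $q$. This subsection is a leading-order WKB calculation.

Inside the polaron, (2.4) and (2.5) give a local wave number $\kappa$ with $\kappa^4=16b^2\mathrm{sech}^2y$. The oscillating parts of the odd and even modes are the sine and cosine of $\int_0^y\kappa\,dy$. For $y\gg1$ this phase is $\Phi-4\xi^{1/4}$, where

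$$\xi=4b^2e^{-2y},\qquad \Phi=\int_0^\infty\kappa\,dy=\frac{\Gamma(1/4)^2}{\sqrt{2\pi}}\sqrt b .\tag{5.3}$$

The WKB form fails at the edge of the polaron, $\xi\sim1$. There we may replace $\cosh^2y$ by $e^{2y}/4$, and drop $2\rho$ from (2.4) and $\rho''$ from (2.5). The difference equation becomes first order:

$$H(z+1)=\frac{4b^2}{z^2(z^2+q^2)}H(z).$$

The edge solutions that do not grow exponentially towards the centre are $\rho=\langle H/z\rangle_{3/4}$, with

$$H=p(z)\,(4b^2)^z\,\Gamma(1-z)^2\,\Gamma(1-z+iq)\,\Gamma(1-z-iq),\qquad p(z)=\beta+\cos(2\pi z+\chi).\tag{5.4}$$

The term in $\beta$ decays towards the centre. By Stirling's formula and stationary phase at $z=\pm i\xi^{1/4}$, the other term behaves as $\xi^{3/8}\cos(4\xi^{1/4}-\chi+\pi/4)$. Matching to the interior gives $\chi=\varphi$ for the odd mode and $\chi=\varphi-\pi/2$ for the even mode, where

$$\varphi=\Phi-\pi/4 .$$

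The constant $\beta$ is fixed by the pole at $z=1$. For an admissible solution, $H(z+1)+H(z-1)$ is regular at $z=0$. By parity, $H_o$ therefore has no double pole at $1$, and $H_e$ has no residue there. These conditions give

$$p_o=-2\sin\pi z\,\sin(\pi z+\varphi),\qquad p_e=2\sin\pi z\,\cos(\pi z+\varphi)-\frac{2\pi}{\mathcal L}\cos\varphi ,$$

where $\mathcal L=\ln4b^2-2\psi(1)-2\,\mathrm{Re}\,\psi(1+iq)$ and $\psi$ is the digamma function. Comparing the two residues at $1-iq$, we obtain

$$\tan(\delta_e-\delta_o)\simeq-\frac{\mathcal L\sin2\varphi+2\pi\cos^2\varphi}{\mathcal L\sinh2\pi q-\pi\sin2\varphi\coth\pi q}.\tag{5.5}$$

To leading order in $1/\ln b$,

$$R\simeq\frac{\sin^22\varphi}{\sin^22\varphi+\sinh^22\pi q}.\tag{5.6}$$

For $q\gg1$ the propagating wave satisfies the WKB condition at every $y$, whatever the value of $b$, and its reflection is negligible. Only a band of width $\sim\omega_0/b^2$ then contributes to (5.2), and for $k_BT\gg\hbar\omega_0/b^2$ we may evaluate $dN/d\omega$ at $\omega_0$. Expanding (5.6) as $2\tan2\varphi\sum_{j\ge1}e^{-4\pi jq}\sin4j\varphi$ and integrating, we find

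$$M_0\gamma\simeq\frac{3\hbar g^2}{32\pi^5}\,\frac{Q(\varphi)}{b^2}\,\frac{\theta e^\theta}{(e^\theta-1)^2},\qquad Q(\varphi)=\tan2\varphi\sum_{j=1}^\infty\frac{\sin4j\varphi}{j^4},\tag{5.7}$$

with $\theta=\hbar\omega_0/k_BT$.

The temperature dependence is the one found in [2], but the coefficient is different. It oscillates with the coupling, since $Q$ ranges from $0$ to $3\zeta(3)/2$ as the waves reflected at the two edges interfere. It also vanishes as $v_s^2$, so the finite damping obtained in [2] at $v_s=0$ is not the limit of the dispersive result.

Equation (5.7) assumes that the polaron is slower than the phonons it reflects, $|v|\ll v_s/b$. The strong coupling limit is thus taken before $v_s\to0$.

### 5.2 The Acoustical Case

Here $A=2$ and $B=4$. For long waves, Appendix B gives

$$R=9q^2-(21+2\pi^2)q^4+O(q^6).\tag{5.8}$$

For short waves, Appendix C gives

$$R=\frac{81\pi^4}{16}\,q^6e^{-4\pi q}\,[1+o(1)].\tag{5.9}$$

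This is smaller than the second formula in (1.1) by the factor $(64/9)^2\approx51$. Appendix C also shows that the older formula coincides with the first Born approximation. As in other over-barrier problems [12], that approximation gives the correct exponential and the wrong prefactor.

Two properties hold between these limits. First, Appendix C shows that for every $q>0$

$$f(0)>0,\qquad f'(0)<0,\qquad -q^4<F(0)\le-\tfrac23q^4 .\tag{5.10}$$

The numerator of (4.5) never vanishes, so *the polaron is not transparent at any wavelength*.

Second, the denominator of (4.4) behaves as $25q^3/3$ at small $q$ and tends to $-\pi(15/8)^2$ at large $q$. It must vanish in between, so *at some wavelength the polaron is a perfect mirror*.

Let $\tau=T/T_c$, with $k_BT_c=\hbar gv_s/2$. Equation (5.2) becomes

$$M_0\gamma=\frac{\hbar g^2}{\pi\tau}\int_0^\infty\frac{q^2R(q)\,dq}{\sinh^2(q/\tau)} .\tag{5.11}$$

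This is the integral of [1,2], with an integrand that is now known everywhere. (Its overall constant follows from (5.1) and differs from the one printed in [2].) At low temperature, (5.8) gives

$$M_0\gamma=\frac{3\pi^3}{10}\hbar g^2\tau^4\left[1-\frac{5\pi^2(21+2\pi^2)}{63}\,\tau^2+O(\tau^4)\right].\tag{5.12}$$

The coefficient of $\tau^2$ is about $32$, so this correction to the $T^4$ law already reaches ten percent near $T=0.06\,T_c$.

For $T_c\ll T\ll E_b/k_B$,

$$M_0\gamma=\frac{\hbar g^2}{\pi}\left[\tau\int_0^\infty R\,dq-\frac1{3\tau}\int_0^\infty q^2R\,dq+O(\tau^{-3})\right].\tag{5.13}$$

In [2] the coefficient of $T$ was computed from the short-wavelength formula in (1.1). That formula has the wrong prefactor, and it does not describe the region of strong reflection. The correct coefficient is (5.13) with (4.5). In each regime the diffusion coefficient follows from $D=M_0\gamma k_BT$.

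## 6 Conclusions

We have reduced the phonon equation of the one-dimensional large polaron to a three-term recurrence and constructed its scattering states exactly. This supplies the reflection coefficient needed by the theories of [1,2] at all wavelengths, for any ratio of phonon gap to dispersion. For the acoustical polaron it does so at any subsonic velocity.

The acoustical polaron at rest reflects sound of every wavelength, and reflects it totally at one wavelength at least. We confirm its $T^4$ damping and give the first correction. Its short-wavelength reflectivity and high-temperature coefficient have to be replaced by (5.9) and (5.13). In the optical limit, the WKB calculation gives a damping that oscillates with the coupling and disappears with the dispersion.

## Appendix A

Here we construct $f$ and $F$. Insert in (3.5) a series in descending powers that starts with $z^{-2}$ or $z^3$. The coefficient of $z^{-j}$ is found by dividing by $j(j+1)-6$, which vanishes only for $j=-3$ and $j=2$.

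If $V$ is even, this gives an even series for $f$ and an odd series for $F$. The latter begins

$$F\sim z^3+c_1z+\frac{c_2}z+\dots,\qquad c_1=\tfrac23(q^2+b^2),\quad c_2=\tfrac13(q^2+b^2)(2b^2-q^2).\tag{A.1}$$

For the moving polaron we also allow terms $z^{-j}\ln z$, $j\ge2$, in $F$. The freedom to add a multiple of $f$ to $F$ does not affect (4.6).

Define $(JY)(z)=\sum_{j\ge1}jY(z+j)$, so that $\Delta J=1$. Fix $l\ge3$ and truncate the series to a function $Y_0$ for which $(V-\Delta)Y_0=O(z^{-l-2})$. Then

$$Y=Y_0+\sum_{i=0}^\infty(JV)^iJ(V-\Delta)Y_0\tag{A.2}$$

solves (3.5), provided the sum converges.

To prove convergence, let $r=\mathrm{Re}\,z+\frac12|\mathrm{Im}\,z|$. Since $r^2\le\frac54|z|^2$, we have $|V|\le8/r^2$ in some region $r\ge r_0$. The inequality $\Delta r^{-l}\ge l(l+1)r^{-l-2}$, valid for $r>1$, gives

$$\sum_{j\ge1}j\,(r+j)^{-l-2}\le\frac{r^{-l}}{l(l+1)} .\tag{A.3}$$

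Hence $JV$ has norm at most $2/3$ with respect to $\sup r^l|Y|$, and (A.2) converges geometrically. The convergence is locally uniform in the parameters.

Uniqueness of the fixed point for $l=3$ shows that all truncations give the same function, which proves the full asymptotic expansion. Finally,

$$Y(z)=[2+V(z+1)]Y(z+1)-Y(z+2)$$

continues $Y$ to the left, and no pole appears until $\mathrm{Re}\,z=-1$.

## Appendix B

We take $b=0$ and expand in $q^2$. Let $L=\Delta-6/z^2$ and $\zeta_s=\sum_{j\ge1}(z+j)^{-s}$. Direct substitution gives

$$L(z^3\zeta_s)=\frac{(z-1)^3}{z^s}-(z+1)^{3-s},\qquad L(z\zeta_2)=\frac{z-1}{z^2}-\frac1{z+1}-\frac{6\zeta_2}z .$$

The decaying solutions of $Lf_0=0$ and $Lf_1=-4f_0/z^4$ can therefore be taken as

$$f_0=1-3z+6z^2-6z^3\zeta_2,\qquad f_1=\tfrac83-4z\zeta_2+4z^3\zeta_4 .$$

Since $f_0\sim1/(5z^2)$, the function $f$ equals $f_0+q^2f_1+O(q^4)$ times a constant $5+O(q^2)$. This gives

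$$\frac{f'(0)}{f(0)}=-3+\left(8-\frac{2\pi^2}3\right)q^2+O(q^4),\qquad\frac{|f(iq)|^2}{f(0)^2}=1-3q^2+O(q^4).\tag{B.1}$$

In the same way $F=z^3+\frac23q^2z+q^4F_2+q^6F_3+\dots$, where

$$LF_2=\frac4{3z^3},\qquad LF_3=-\frac{4F_2}{z^4}-\frac4{3z^5}.$$

The decaying solution of the first equation with an odd expansion is $F_2=\frac23(z-1-2z^3\zeta_3)$. Since $F_3=O(z^{-3})$, summation by parts against $z^3$ gives

$$F_3(0)=\sum_{j\ge1}j^3(LF_3)(j)=-\frac83\sum_{j\ge1}\left[1-\frac1j-2j^2\zeta_3(j)\right]-\frac{2\pi^2}9 .$$

Exchanging the order of summation in its partial sums shows that the last series equals $-\pi^2/18-1/6$. Thus

$$F(0)=-\frac23q^4+\left(\frac49-\frac{2\pi^2}{27}\right)q^6+O(q^8),\qquad F'(0)=\frac23(q^2+q^4)+O(q^6).\tag{B.2}$$

Inserting (B.1) and (B.2) in (4.5), we obtain

$$\tan(\delta_e-\delta_o)=3q+\left(10-\pi^2/3\right)q^3+O(q^5),$$

which gives (5.8).

## Appendix C

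We prove (5.10) and (5.9). Throughout, $q^2>2b^2$, so that on the positive axis $V$ is positive, decreasing and at most $6/z^2$.

**i) The signs of $f(0)$ and $f'(0)$.** For real $z>-1$ we have $f=J(Vf)$ and $f'=J(V'f+Vf')$. At large $z$, $f>0$ and $f'<0$. The two equations carry these signs to the left, one unit at a time.

**ii) The value of $F(0)$.** The function $h=3(1-2z+2z^2\zeta_2)$ satisfies

$$\Delta h=2h/z^2,\qquad h(0)=3,\qquad h=1/z+O(z^{-3}).$$

The standard bound $\zeta_2<1/z-1/(2z^2)+1/(6z^3)$ gives $h<1/z$ for $z>0$.

Write $F=z^3+c_1z+c_2(h-\epsilon)$. By (A.1), $\epsilon=O(z^{-3})$, and (3.5) becomes

$$\epsilon=J(V\epsilon+S),\qquad S=\frac4{z^2+q^2}\left(\frac1z-h+\frac{b^2h}{z^2}\right).$$

By (A.3), the iteration series converges on the nonnegative integers and has a majorant independent of $q$. Dominated convergence gives $\epsilon(0)\to0$ as $q\to\infty$ at fixed $b$. Hence

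$$F(0)=c_2[3-\epsilon(0)]\simeq-q^4 .\tag{C.1}$$

For $b=0$, every term of the series is positive and decreases with $q$, while (B.2) shows that $\epsilon(0)\to1$ as $q\to0$. Thus $0<\epsilon(0)\le1$, which completes the proof of (5.10).

**iii) The values at $iq$.** Put $z=qt$ and let $q\to\infty$ at fixed $b$. Equation (3.5) tends to

$$Y''=V_cY,\qquad V_c=\frac2{t^2}+\frac4{1+t^2}.\tag{C.2}$$

Its solutions with the required expansions are

$$f_c=t^{-2}\,{}_2F_1\!\left(2,\tfrac12;\tfrac72;-t^{-2}\right),\qquad F_c=t^3+\frac{2t}3-\frac1{3t}.$$

After rescaling, each term of (A.2) is a Riemann sum for the corresponding Volterra iterate of (C.2). Consider the half lines $[\frac12,\infty)$ and $i+[0,\infty)$. Far out, the contraction estimate holds uniformly in $q$. On the remaining finite segments the kernel $(t'-t)\,q^2V(qt')$, with $t'$ to the right of $t$, is uniformly bounded, so the usual factorial bounds apply.

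Dominated convergence now gives $q^2f(qt)\to f_c(t)$ and $q^{-3}F(qt)\to F_c(t)$. On the real half line the difference quotients converge as well, uniformly under bounded complex shifts of $z$. Gauss's formula gives $f_c(i)=-15/8$, and $F_c(i)=0$. Therefore

$$f(iq)\simeq-\frac{15}{8q^2},\qquad F(iq)=o(q^3).\tag{C.3}$$

**iv) The values of $f(0)$ and $f'(0)$.** For $|z|\le1/2$, let $Y(z+j)=(z+j)^2d_j$ solve (3.5) with $d_0=d_1=1$. Then

$$(z+j)^2(z+j+1)^2(d_{j+1}-d_j)=\sum_{i=1}^j(z+i)^4U(z+i)\,d_i .$$

Here $U=O(q^{-2})$ uniformly, so $d_j$ and $q(d_{j+1}-d_j)$ stay bounded for $j\le q$. Passing to the limit in this sum shows that $Y/q^2$ converges, with its difference quotient, to the solution of (C.2) that behaves as $t^2$ at the origin.

Since $f_c\simeq15\pi/(32t)$ as $t\to0$, the Wronskian of that solution with $f_c$ is $45\pi/32$. Equating the values of $W[Y,f]$ at $j=0$ and $j=\lfloor q\rfloor$, we get

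$$q\left[(z+1)^2f(z)-z^2f(z+1)\right]\to\frac{45\pi}{32},$$

uniformly in $|z|\le1/2$. Taking the value and the derivative at $z=0$,

$$f(0)\simeq\frac{45\pi}{32q},\qquad f'(0)\simeq-2f(0).\tag{C.4}$$

By (C.1), (C.3) and (C.4), the first term in the denominator of (4.4) tends to $-\pi(15/8)^2$ and the second tends to zero. With (3.10),

$$\tan(\delta_e-\delta_o)\simeq-\frac{9\pi^2}4\,q^3e^{-2\pi q},$$

which proves (5.9).

**v) The Born term.** To first order in $U$, Eq. (4.8) is evaluated with the kernel for $U=0$,

$$K=\frac{\pi\left[z^2h(z')-h(z)z'^2\right]}{3\sin\pi(z-z')}.$$

At the origin $K=0$, $K_1=K_2=1$ and $K_{12}=-2$. For $u=0$ and large $q$, Eq. (4.7) then gives $H(z_-)\simeq2\pi^2q^4/\sinh^2\pi q$. Hence $\sqrt R\simeq16\pi^2q^3e^{-2\pi q}$ in this approximation, which is the second formula in (1.1).
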